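\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\newcommand{\bT}{\mathbb{T}}
\newcommand{\fs}{\mathbf{s}}
\newcommand{\ft}{\mathbf{t}}
\newcommand{\fu}{\mathbf{u}}
\newcommand{\wi}{\tilde{\imath}}
\newcommand{\pP}{\mathbf{P}}
\newcommand{\DM}{\mathrm{DM}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}{Definition}

\begin{document}

\title[Projections of the Aldous chain by time reversal]{Markov projections of the label-swapping Aldous chain: A short proof by time reversal}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Forman, Pal, Rizzolo and Winkel added a label-swapping rule to the Aldous chain on binary trees with $n$ leaves. They proved that, in stationarity, the tree spanned by the first $k$ leaves, decorated with leaf masses, evolves as a Markov chain. We give a short, elementary proof. The time reversal of their chain applies a uniform choice among $n(2n-3)$ explicit maps. Counting the maps gives the stationary law, and their form, together with a relabeling symmetry, gives the Markov property. We also recover the transition probabilities and prove the extension to trees decorated with strings of beads.
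\end{abstract}

\maketitle

\section{Introduction}

Let $\bT_{[n]}$ be the set of rooted binary trees with leaves labeled by $[n]=\{1,\ldots,n\}$. The Aldous chain \cite{Aldous00} moves through this set by detaching a uniform leaf and grafting it onto a uniform edge. In the unrooted setting, both its relaxation time \cite{Schweinsberg02} and its mixing time \cite{FT26} have order $n^2$. On that time scale, the proportions of leaves around a few chosen branch points follow a Wright--Fisher-type diffusion \cite{Pal13}, but only until one of the branch points is destroyed. Forman, Pal, Rizzolo and Winkel \cite{FPRW20} found a rule for moving labels that supplies a replacement branch point. They later adapted it to the continuum in their construction of the Aldous diffusion \cite{FPRW23}.

\begin{defn}[Uniform chain \cite{FPRW20}]\label{defn:chain}
Fix $n\ge2$. A step of the \emph{uniform chain} $(T(m))_{m\ge0}$ on $\bT_{[n]}$ has two parts.
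\begin{enumerate}[(i)]
\item Down-move: select a uniform leaf, say with label $i$. Walking from it to the root, \emph{inspect} the first two subtrees that branch off. Let $a$ and $b$ be their least labels, with $b=0$ if there is no second subtree, and put $\wi=\max\{i,a,b\}$. Exchange the labels $i$ and $\wi$, and delete the selected leaf, which now carries $\wi$.
\item Up-move: attach a leaf labeled $\wi$ to a uniform edge of the remaining tree.
\end{enumerate}
\end{defn}

\begin{thm}[{\cite[Theorem 1]{FPRW20}}]\label{thm:stat}
The uniform law on $\bT_{[n]}$ is invariant for the uniform chain, and no other law is.
\end{thm}

Given $\ft\in\bT_{[n]}$ and $k\in[n]$, take the binary tree spanned by the root and the leaves $1,\ldots,k$, and write on each of its edges the number of leaves of $\ft$ that project to that edge. This is the \emph{decorated $k$-tree} $\rho^\bullet_k(\ft)$; Section \ref{sec:collapse} has the precise definition. Our purpose is to give a simpler proof of the main result of \cite{FPRW20}.

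\begin{thm}[{\cite[Theorem 2]{FPRW20}}]\label{thm:main}
If the uniform chain is stationary, then for every $k\in[n]$ the process $(\rho^\bullet_k(T(m)))_{m\ge0}$ is a stationary Markov chain.
\end{thm}

Theorem \ref{thm:kernel} adds the transition probabilities, and so gives the full statement proved in \cite[Section 5]{FPRW20}. The Appendix treats strings of beads, for which the result is stated in \cite{FPRW20} with the proof omitted.

The original proof passes through the \emph{collapsed tree}, which records the set of labels projecting to each edge. It shows that the collapsed process is Markov by the intertwining criterion of Rogers and Pitman \cite{RP81}, and then forgets the labels by the Kemeny--Snell criterion \cite{KS60}. Most of the work lies in the intertwining: the hidden parts of the tree must be shown to remain conditionally independent and uniform after each kind of transition. This rests on a down-move invariance lemma and a spatial Markov property for tree growth processes, on regenerative compositions, and on P\'olya urns. S{\o}rensen \cite{Sorensen20} combines the same two criteria for related chains on multifurcating trees.

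We keep the collapsed tree and the two-stage plan of \cite{FPRW20}, but we carry out the first stage backward in time. Forward in time, label sets split at random, according to hidden structure whose law has to be tracked. Backward in time, these splits become deterministic mergers, and there is nothing to track. The proof of Theorem \ref{thm:main} then consists of three combinatorial observations: Proposition \ref{prop:reverse} and Lemmas \ref{lem:factor} and \ref{lem:sym}. It uses none of the tools just listed. That time reversal is useful for functions of Markov chains is classical \cite[Section 6.4]{KS60}, and it is known to exchange the two criteria above \cite[Corollary 10.2]{CGRW}. What we add is the explicit reversal of this chain.

\subsection{Connection to the lookdown process}

Each backward move involves a pair of labels $i<j$. When $k<i<j$, its only effect on the collapsed tree is to move $j$ into the label set that contains $i$. If labels are read as levels and edges as types, this is the rule of the lookdown process of Donnelly and Kurtz \cite{DK96}, in which a higher level copies the type of a lower one. We need no results about that process.

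\section{The uniform chain run backward}

\subsection{Preliminaries}

Our trees have no planar order. They have a root of degree one, drawn at the bottom, labeled leaves, and branch points of degree three. A \emph{subtree} is an edge together with everything above it, so there are two subtrees directly above a branch point and one directly above the root. We write $\ft-j$ for the tree obtained by deleting leaf $j$ and suppressing its parent. To \emph{insert} $j$ on an edge is to subdivide that edge and attach a leaf $j$ to the new vertex. A tree $\ft$ arises from $\ft-j$ by insertion on exactly one edge. Hence a tree with $r$ leaves has $2r-1$ edges, and there are $(2r-3)!!$ trees on a given set of $r$ labels, where $(-1)!!=1$.

Let $K$ be a set of labels of a tree. A \emph{$K$-node} is either the root or a branch point both of whose subtrees meet $K$. For a label $i\notin K$, let $i\wedge K$ be the first vertex on the path from leaf $i$ to the root that has a label of $K$ above it. This is a branch point when $K\ne\varnothing$, and we let $i\wedge\varnothing$ be the root. Adding $i$ to a nonempty $K$ creates exactly one new node, namely $i\wedge K$. Therefore, for $r\ge1$,
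\begin{equation}\label{eq:nodes}
\text{the $[r]$-nodes are the $r$ distinct vertices } i\wedge[i-1],\quad 1\le i\le r.
\end{equation}

\subsection{Backward moves and proof of Theorem \ref{thm:stat}}

\begin{defn}[Backward moves]\label{defn:back}
A \emph{backward move} is specified by two labels $i<j$ in $[n]$, a type (\emph{plain} or \emph{swapping}) and a side (\emph{near} or \emph{far}). Put
\[
K=\begin{cases}[i-1]&\text{for a plain move,}\\ [j-1]\setminus\{i\}&\text{for a swapping move.}\end{cases}
\]
The far side is allowed only if $K\neq\varnothing$. The move acts on $\bT_{[n]}$ as follows.
\begin{enumerate}[(i)]
\item Delete leaf $j$, and find $v=i\wedge K$ in the remaining tree.
\item Insert $j$ on an edge directly above $v$: the one leading toward $i$ for a near move, and the other one for a far move.
\item If the move is swapping, exchange the labels $i$ and $j$.
\end{enumerate}
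\end{defn}

For example, let $(i,j)=(1,4)$, and suppose that deleting $4$ leaves $((1,5),(2,3))$ in bracket notation. The near and far swapping moves give $(((4,5),1),(2,3))$ and $((4,5),(1,(2,3)))$. From either tree, the down-move at leaf $1$ leads back to $((1,5),(2,3))$.

Let $\Phi$ be the set of backward moves, distinguished by their specifications. The set $K$ is empty for the plain moves with $i=1$ and for the swapping move with $j=2$, so
\begin{equation}\label{eq:count}
\#\Phi=4\binom n2-(n-1)-1=n(2n-3).
\end{equation}

\begin{prop}[Time reversal]\label{prop:reverse}
The transition matrix $P$ of the uniform chain satisfies
\[
P(\ft,\fu)=\frac{\#\{\phi\in\Phi\colon\phi(\fu)=\ft\}}{n(2n-3)},\qquad \ft,\fu\in\bT_{[n]}.
\]
\end{prop}

\begin{proof}
Fix $\fu$. A step of the chain is one of $n(2n-3)$ equally likely choices of a leaf and an edge. Suppose that its down-move removes the label $j$, necessarily at least $2$. The step can end in $\fu$ only if the down-move produces $\fs=\fu-j$, and then exactly one edge leads to $\fu$. So we must list, for each $j\ge2$, the pairs $(\ft,\ell)$ for which the down-move at leaf $\ell$ takes $\ft$ to $\fs$.

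Any such $\ft$ arises from $\fs$ by inserting $j$ on some edge $e$ and then exchanging $j$ and $\ell$. Distinct pairs $(e,\ell)$ give distinct pairs $(\ft,\ell)$, and the only constraint is that $\max\{\ell,a,b\}=j$. Let $v$ be the lower end of $e$. The inspected subtrees are the subtrees of $\fs$ directly above $v$, with $\ell$ renamed $j$. There are two ways to satisfy the constraint.
\begin{enumerate}[(i)]
\item $\ell=j$ and $a,b<j$. This says that every subtree directly above $v$ meets $[j-1]$. By \eqref{eq:nodes}, it holds if and only if $v=i\wedge[i-1]$ for some $i<j$, which is then unique.
\item $\ell=i<j$ and $\max\{a,b\}=j$. This says that one subtree of $\fs$ directly above $v$ meets $[j-1]$ exactly in $\{i\}$, while the other, if there is one, meets $[j-1]\setminus\{i\}$. Equivalently, $v=i\wedge([j-1]\setminus\{i\})$.
\end{enumerate}
In both cases $e$ may be any edge directly above $v$. Thus the pairs $(\ft,\ell)$ correspond bijectively to the plain and swapping moves $\phi$ with larger label $j$, and $\ft=\phi(\fu)$.
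\end{proof}

The forward counterpart of these two cases, phrased in terms of tree growth, appears in \cite[Section 2.2]{FPRW20}.

\begin{proof}[Proof of Theorem \ref{thm:stat}]
By Proposition \ref{prop:reverse} and \eqref{eq:count}, every column of $P$ sums to one. So the uniform law is invariant, and in particular every state is recurrent. The plain move with $i=1$ puts $j$ on the root edge. Applying these moves for $j=2,\ldots,n$ in turn takes every tree to the same comb. Every tree is therefore accessible from that comb under $P$, and the chain is irreducible.
\end{proof}

\section{Collapsed trees under backward moves}\label{sec:collapse}

From now on we fix $k\in[n]$ and drop it from the notation. Labels in $[k]$ are \emph{low} and the others are \emph{high}. Consider a tree with at least one low label. Its \emph{nodes} are its $K$-nodes, where $K$ is the set of its low labels. Its \emph{shape} is the union of the paths from the root to the low leaves, with vertices of degree two suppressed. The vertices of the shape are the nodes and the low leaves. An edge of the shape is \emph{external} if it ends in a leaf and \emph{internal} otherwise.

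Cutting the tree at its nodes divides it into connected \emph{pieces}, one for each edge of the shape. The piece on the external edge to $i$ is the largest subtree that contains $i$ and no other low label. The set of labels in a piece is its \emph{block}.

\begin{defn}[Collapsed and decorated trees \cite{FPRW20}]
The \emph{collapsed tree} $\rho^\star(\ft)$ is the shape of $\ft$ with each edge marked by its block. The \emph{decorated tree} $\rho^\bullet(\ft)$ is the shape with each edge marked by its \emph{mass}, the size of its block.
\end{defn}

Note that exchanging two labels in the same block does not change the collapsed tree.

\begin{lemma}\label{lem:factor}
For each $\phi\in\Phi$, the collapsed tree $\rho^\star(\phi(\ft))$ is a function of $\rho^\star(\ft)$.
\end{lemma}

\begin{proof}
Let $i,j,K,v$ be as in Definition \ref{defn:back}, and let $\fs=\ft-j$. If $j$ is high, deleting it removes it from its block. If $j$ is low, it is deleted from the shape, and the three blocks around its parent node merge and lose $j$. So $\rho^\star(\ft)$ determines $\rho^\star(\fs)$. It remains to consider the insertion and the swap.

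\smallskip\noindent\textbf{Case 1: $j$ is low, or the move is plain and $i$ is low.}
All labels in $K\cup\{i\}$ are low. Hence $v$ is a node, and the shape of $\fs$ determines the edge $B$ of the shape at the bottom of which $j$ is inserted. A high $j$ joins the block of $B$. A low $j$ is inserted on $B$ in the shape and gets the block $\{j\}$; the upper part of $B$ keeps the old block, and the lower part gets the empty block. A swap, if there is one, only renames two low labels.

\smallskip\noindent\textbf{Case 2: all other moves.}
Now $j$ is high, and $K$ contains every low label other than $i$. The near subtree above $v$ avoids $K$, so it lies in the piece containing $i$. Unless the move is far and $v$ is a node, $j$ is therefore inserted in that piece. It joins the block of $i$, and a swap has no further effect.

For a far move, $v$ is a node exactly when $i$ is low and its block avoids $K$. This can be read from $\rho^\star(\fs)$. Since $i$ is low, the move is swapping, and after the swap the new branch point is a node in place of $v$. The shape is unchanged. The block of $i$ becomes $\{i\}$, and its former contents, with $j$ in place of $i$, merge into the block of the parent edge.
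\end{proof}

\section{The Markov property of decorated trees}\label{sec:markov}

To pass from blocks to masses, we use one forward step.

\begin{lemma}\label{lem:sym}
If $\ft$ and $\ft'$ differ by a permutation of the high labels, then $\rho^\bullet(T(1))$ has the same law given $T(0)=\ft$ as given $T(0)=\ft'$.
\end{lemma}

\begin{proof}
Regard $\ft$ and $\ft'$ as two labelings of one tree, and select the same leaf and the same edge in both. It suffices to follow the low labels. If the selected label $i$ is high, then so is $\wi$, and no low label moves. If $i$ is low and every inspected subtree contains a low label, then $i,a,b$ are the same in both labelings, and the low labels move identically.

Otherwise $i$ is low, while $\wi$ is high and lies in the union $W$ of the inspected subtrees that contain no low label. The only low label to move is $i$, which goes to a leaf of $W$ in each labeling. Once the selected leaf is deleted, the leaves of $W$ are those of a single subtree. The up-move inserts a high label, so the two positions of $i$ still lie in a common subtree with no other low label. The two outcomes thus have the same shape and the same pieces.
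\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Put $Z(m)=\rho^\star(T(m))$ and $Y(m)=\rho^\bullet(T(m))$. Both processes are stationary. By Theorem \ref{thm:stat}, a path $(\ft_0,\ldots,\ft_m)$ has probability $\prod_{r=1}^mP(\ft_{r-1},\ft_r)/\#\bT_{[n]}$. By Proposition \ref{prop:reverse} and \eqref{eq:count}, we can therefore generate $T(m),T(m-1),\ldots,T(0)$ by applying independent uniform backward moves to a uniform tree. By Lemma \ref{lem:factor}, each term of $Z(m),Z(m-1),\ldots,Z(0)$ is then a function of the preceding term and a fresh move, so this sequence is Markov. The Markov property says that past and future are independent given the present, so it does not depend on the direction of time. Hence $Z$ is a stationary Markov chain, and
\begin{equation}\label{eq:R}
\pP\big(Y(m+1)=\cdot\mid Z(0),\ldots,Z(m)\big)=R(Z(m),\cdot),
\end{equation}
where $R(z,\cdot)$ is the law of $Y(1)$ when $T(0)$ is uniform among the trees that collapse to $z$.

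If $z$ and $z'$ have the same shape and masses, then some permutation of the high labels takes $z$ to $z'$. It maps the trees that collapse to $z$ bijectively to those that collapse to $z'$, so $R(z,\cdot)=R(z',\cdot)$ by Lemma \ref{lem:sym}. The right side of \eqref{eq:R} is thus a function of $Y(m)$. Taking conditional expectations given $Y(0),\ldots,Y(m)$ finishes the proof.
\end{proof}

\section{Transition probabilities and consistency in stationarity}

It remains to identify $R$ with the kernel of \cite[Section 4.1]{FPRW20}, which takes two counts. For $1\le r\le y$, and for nonnegative integers with $h_1+h_2+h_3=h$, let
\begin{align*}
\delta(y:r)&=\binom yr\frac{(2r-3)!!\,(2y-2r-1)!!}{(2y-1)!!}
=\frac1{2r-1}\binom{2r}{r}\binom{2y-2r}{y-r}\Big/\binom{2y}{y},\\
\DM_h(h_1,h_2,h_3)&=\binom{h}{h_1,h_2,h_3}\frac{(2h_1-1)!!\,(2h_2-1)!!\,(2h_3-1)!!}{(2h+1)!!}.
\end{align*}
The second is the Dirichlet-multinomial law with parameters $(\frac12,\frac12,\frac12)$. For an edge $B$ of a decorated tree, let $h_B$ be its number of high labels: its mass if $B$ is internal, and its mass minus one if $B$ is external. To \emph{pick an edge} of a decorated tree of total mass $n-1$ is to choose $B$ with probability $(2h_B+1)/(2n-3)$.

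\begin{defn}[Uniform decorated chain \cite{FPRW20}]\label{defn:dec}
Select an edge with probability proportional to its mass, and proceed according to the following cases.
\begin{enumerate}[(A)]
\item The edge is internal or has mass at least two. Lower its mass by one. Then pick an edge and raise its mass by one.
\item The edge is external with mass one, and its parent edge has mass $y>0$. Draw $r$ from $\delta(y:\cdot)$ and replace these two masses by $r$ and $y-r$. Then pick an edge and raise its mass by one.
\item The edge is external with mass one, and its parent edge has mass zero. Apply the down-move at its leaf to the shape, discarding these two masses and leaving the others in place. Pick an edge $B$ and insert $\wi$ on it. Give the three resulting edges masses drawn from $\DM_{h_B}$, adding one for each that is external.
\end{enumerate}
\end{defn}

\begin{thm}[Consistency in stationarity]\label{thm:kernel}
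If the uniform chain is stationary, then for every $k\in[n]$ the process $(\rho^\bullet_k(T(m)))_{m\ge0}$ is a stationary uniform decorated chain. If instead $T(0)$ is uniform among the trees with a given decorated $k$-tree, this process is a uniform decorated chain started from that state.
\end{thm}

\begin{proof}
The second claim follows from the first by conditioning on $Y(0)$. For the first, we compute $R(z,\cdot)$. Regard the upper node of each internal piece as a leaf with label $*$. The piece on $B$ is then a tree whose leaves are its $h_B$ high labels and one more, either a low label or $*$. Any choice of such pieces glues to exactly one tree that collapses to $z$. So, given $Z(0)=z$, the pieces are independent and uniform. Also, the piece on $B$ always has $2h_B+1$ edges, so an up-move picks an edge of the shape in the sense above.

The selected leaf $i$ is independent of the pieces, and lies in a given block with probability proportional to its mass. Let $p$ be its parent and $g$ the parent of $p$. The three cases of Definition \ref{defn:dec} are determined by $z$ and $i$, and read as follows.

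\smallskip\noindent\textbf{Case (A): $p$ is not a node.}
Then $i$ or $a$ is high, so $\wi$ is high. If $\wi=a$, the first inspected subtree has no low label. If $\wi=b$, the second has none, and $g$ is not a node either. So $\wi$ always lies in the block of $i$, and the down-move lowers the mass of that block by one.

\smallskip\noindent\textbf{Case (B): $p$ is a node and $g$ is not.}
Then $i$ and $a$ are low, and $\wi=b$ is high. The second inspected subtree leaves the parent piece and becomes the piece of $i$. Within the parent piece, it is the sibling of the leaf $*$. Of the $(2y-1)!!$ possible parent pieces, exactly $\binom yr(2r-3)!!\,(2y-2r-1)!!$ give this sibling $r$ leaves: choose its labels, a tree on those labels, and a tree on the remaining labels and $*$. So its size has law $\delta(y:\cdot)$.

In both (A) and (B), the up-move inserts a high label and raises one mass by one.

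\smallskip\noindent\textbf{Case (C): $p$ and $g$ are nodes.}
Then $i,a,b\le k$, and they are the same as for the down-move in the shape. The piece of $i$ and the empty parent piece disappear, and the other pieces are unchanged up to renaming a low label. Given that the up-move picks $B$, the piece on $B$ with $\wi$ inserted is uniform among the $(2h_B+1)!!$ trees on its labels. The new node cuts it into three pieces. By the gluing bijection, the number of trees in which these have $h_1,h_2,h_3$ high labels is $\binom{h_B}{h_1,h_2,h_3}\prod_{l=1}^3(2h_l-1)!!$. This gives $\DM_{h_B}$.
\end{proof}

\appendix

\section{Extension to strings of beads}

Call a maximal subtree with at most one low label a \emph{clump}. Every leaf lies in exactly one clump. The clumps with a low label are the external pieces. The others, the \emph{beads}, hang in order along the internal edges of the shape. Let $\rho^\diamond(\ft)$ be obtained by replacing each clump with a single leaf marked by its label set. Let $\rho^\circ(\ft)$ retain only the size of each set and its low label, if any. Thus $\rho^\circ(\ft)$ records the shape, the external masses and the sequence of bead sizes on each internal edge, as in the Appendix of \cite{FPRW20}.

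\begin{thm}
If the uniform chain is stationary, then $(\rho^\circ(T(m)))_{m\ge0}$ is a stationary Markov chain.
\end{thm}

\begin{proof}
We check that the proof of Theorem \ref{thm:main} applies with $(\rho^\diamond,\rho^\circ)$ in place of $(\rho^\star,\rho^\bullet)$. Two values of $\rho^\diamond$ that give the same value of $\rho^\circ$ differ by a permutation of the high labels. The two outcomes in the proof of Lemma \ref{lem:sym} have the same clumps, with the same low labels, so that lemma holds for $\rho^\circ$. It remains to prove Lemma \ref{lem:factor} for $\rho^\diamond$.

A \emph{partial contraction} of a tree replaces some disjoint subtrees, each with at most one low label, by their label sets. Any partial contraction determines $\rho^\diamond$, by contracting further. Remove $j$ from its set in $\rho^\diamond(\ft)$, deleting that leaf if the set becomes empty. This gives a partial contraction of $\fs=\ft-j$, so we know $\rho^\diamond(\fs)$.

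Suppose that the clump of $i$ in $\fs$ meets $K$. Then $v$ is a branch point inside it. The clump contains two labels less than $j$, at least one of them high, so $j$ is high. The move therefore just adds $j$ to this label set.

Otherwise $v$ is the root or a branch point of $\rho^\diamond(\fs)$, and the label sets locate it. We can then perform the insertion and any swap directly on $\rho^\diamond(\fs)$. Since $i<j$, replacing $i$ by $j$ does not increase the number of low labels in a set. The result is thus a partial contraction of $\phi(\ft)$, and it determines $\rho^\diamond(\phi(\ft))$.
\end{proof}

\end{document}
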